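\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{dfs}{Definition}[subsection]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{cors}[dfs]{Corollary}
\newtheorem{rems}[dfs]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Stability and the radius of comparison]
{A spectral approach to stability and the radius of comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackadar, Robert, Tikuisis, Toms and Winter used the Cuntz semigroup and the
radius of comparison to determine when the absence of bounded 2-quasitraces and
unital quotients forces a $\sigma$-unital full hereditary subalgebra of
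$A\otimes\K$ to be stable. We give a short proof of their theorem by cutting up
the spectrum of one strictly positive element. It needs neither the
Ortega--Perera--R\o rdam theory of property (S) nor the Hjelmborg--R\o rdam
stability theorem. We also give a short proof of their theorem that $W(A)$ is
hereditary in $Cu(A)$, and find that it holds for every C$^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

A C$^*$-algebra cannot be stable if it has a nonzero bounded 2-quasitrace or a
nonzero unital quotient. An algebra with neither is said to have property (S).
Are there other obstructions to stability? R\o rdam's examples in
\cite{Ror-stab} show that there are, but they disappear when positive elements
can be compared well enough. Results of this kind were obtained by Hirshberg,
R\o rdam and Winter for strict comparison (\cite{HRW}), and by Ortega, Perera and
R\o rdam for $\omega$-comparison (\cite{OPR}). The main theorem of Blackadar,
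Robert, Tikuisis, Toms and Winter, \cite[Theorem 4.2.1]{BRTTW}, gives the exact
condition on $Cu(A)$ under which property (S) implies stability for
$\sigma$-unital full hereditary subalgebras of $A\otimes\K$, and relates it to
the radius of comparison. Our purpose is to prove that theorem more simply.

The proof in \cite{BRTTW} comes at the end of a chain of results. Property (S) is
first converted, in \cite[Section 4]{OPR}, into a statement about the
annihilators of elements having a local unit. Further lemmas there produce
orthogonal elements whose sum again has a local unit, so that the construction
can be repeated. These are refined in \cite[Lemma 4.2.3]{BRTTW} to keep track of
fullness, and the outcome is fed to the stability theorem of Hjelmborg and
R\o rdam (\cite{HR}). The last assertion of the theorem also calls on the
existence of quasitraces on stably finite unital algebras.

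We use none of these results. All the orthogonal elements that are needed can be
taken to be functions of one strictly positive element $b$, supported on disjoint
intervals, and so the inductive step amounts to choosing a smaller real number.
Property (S) says that the part of $b$ with spectrum in $(0,\epsilon)$ has
infinite rank for every $\epsilon$. The comparison hypothesis then makes its
Cuntz class the largest one, and stability follows by writing down an isometry.
Beyond the basic facts on the Cuntz semigroup listed in Section \ref{prelim}, the
only tool is the Hahn--Banach theorem.

The closest precedents for this use of the bottom of the spectrum are due to Bosa
and to Thiel and Vilalta. Following a suggestion of Gabe, Bosa characterized
stability in these terms, as a consequence of the Hjelmborg--R\o rdam theorem
(\cite[Lemma 2.3]{Bosa}; see also Section 3 of that paper on property (S)). Thiel
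and Vilalta characterized the absence of unital quotients in the same way
(\cite[Proposition 3.6]{TV}). We prove directly what we need of both statements.

The other theorem of \cite{BRTTW} concerns the subsemigroup $W(A)$ of classes
represented in matrix algebras over $A$. Is it hereditary in $Cu(A)$? This is
known for stable rank one (\cite{ABP}). It is proved in
\cite[Theorem 4.4.1]{BRTTW}, by a recursion with rank estimates at each step,
when the radius of comparison is finite and all projections in quotients of
$A\otimes\K$ are finite. We replace the recursion by a unitary dilation. This
gives the same bound on the size of the matrices, and shows that $W(A)$ is always
hereditary. Thus \cite[Question 4.4.3]{BRTTW}, which asks for a counterexample,
has a negative answer.

Section \ref{prelim} fixes notation and collects standard facts; Section
\ref{rcsection} recalls the radius of comparison and treats elements of infinite
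rank; Section \ref{applications} proves the two theorems, independently of each
other.

\section{Preliminaries}\label{prelim}

\subsection{Basic notation}

Throughout, $A$ is a C$^*$-algebra, $A^\sim$ is its unitization, and $\K$ is the
algebra of compact operators on $\ell_2$. Ideals are closed and two-sided. For
$b\in(A\otimes\K)_+$ we put $\Her(b)=\overline{b(A\otimes\K)b}$. These are the
$\sigma$-unital hereditary subalgebras of $A\otimes\K$, and every ideal of
$\Her(b)$ is its intersection with an ideal of $A\otimes\K$. For
$0\leq\delta<\epsilon$ we set
\[
b_{(\delta,\epsilon)}:=f(b),\qquad\text{where}\quad
f(t)=\max\{0,\min\{t-\delta,\epsilon-t\}\}.
\]
Disjoint intervals give orthogonal elements, and $b_{(\delta,\epsilon)}$
increases to $b_{(0,\epsilon)}$ in norm as $\delta\downarrow0$.

\subsection{The Cuntz semigroup}

For $a,b\in(A\otimes\K)_+$, the notation $a\precsim b$ means that $a$ is a limit
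of elements $v^*bv$. Identifying elements that dominate each other gives the
ordered semigroup $Cu(A)$, whose addition is the orthogonal sum. The class of $a$
is $\cl a$, and $W(A)$ consists of the classes of elements of
$\bigcup_n\M_n(A)_+$. We write $x\leq_s y$ if $(k+1)x\leq ky$ for some $k\geq1$.
We write $x\ll y$ if every increasing sequence with supremum at least $y$
eventually dominates $x$.

By \cite{CEI}, increasing sequences in $Cu(A)$ have suprema, each element is the
supremum of a $\ll$-increasing sequence, and addition respects suprema and $\ll$.
Moreover, $\cl{(a-\epsilon)_+}\ll\cl a$ for $\epsilon>0$, and
$\cl a=\sup_n\cl{a_n}$ if $a_n$ increases to $a$ in norm. We shall also use
R\o rdam's lemma (\cite[Proposition 2.4]{Ror-uhf2}): if $a\precsim c$ and
$\eta>0$, then for all small enough $\delta>0$ there is $r\in A\otimes\K$ with
\begin{equation}\label{rordam}
r^*r=(a-\eta)_+\quad\text{and}\quad rr^*\in\Her((c-\delta)_+).
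\end{equation}

An element $x\in Cu(A)$ is full if $\infty\cdot x:=\sup_n nx$ is the largest
element of $Cu(A)$; for $x=\cl a$ this means that $a$ is full in $A\otimes\K$.
So if $A$ contains a full element then $Cu(A)$ has a largest element, which we
call $\infty$.

\subsection{Functionals}

A functional is a map $\lambda\colon Cu(A)\to[0,\infty]$ preserving zero, sums,
order, and suprema of increasing sequences. Let us say that $y\in Cu(A)$ has
\emph{infinite rank} if $\lambda(y)=\infty$ for every nonzero functional
$\lambda$. Such a $y$ is full. Indeed, the map equal to $0$ on
$\{z\mid z\leq\infty\cdot y\}$ and to $\infty$ elsewhere is a functional
vanishing at $y$, and so it is zero.

Functionals correspond bijectively to lower semicontinuous 2-quasitraces $\tau$,
through $\lambda(\cl a)=\lim_n\tau(a^{1/n})$ (\cite{BH},
\cite[Proposition 4.2]{ERS}). If $b$ is full, then inclusion identifies
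$Cu(\Her(b))$ with $Cu(A)$, and $\lambda(\cl b)$ is the norm of $\tau$ on
$\Her(b)$. Hence, for full $b$,
\begin{equation}\label{dictionary}
\Her(b)\text{ has no nonzero bounded 2-quasitrace}
\iff\cl b\text{ has infinite rank}.
\end{equation}
This translation is our only contact with quasitraces.

\section{The radius of comparison}\label{rcsection}

\subsection{Definition}

The invariant is due to Toms (\cite{To-flat}); we need the relative version from
\cite[Definition 3.3.2]{BRTTW}.

\begin{dfs}\label{rcdef}
For a full element $a\in(A\otimes\K)_+$, let $r_{A,a}$ be the infimum of those
$r>0$ for which, given $x,y\in Cu(A)$, the condition
\begin{equation}\label{gap}
\lambda(x)+r\lambda(\cl a)\leq\lambda(y)\quad\text{for all functionals }\lambda
\end{equation}
implies $x\leq y$. When $\cl a=\infty$, this number is written $r_{A,\infty}$.
\end{dfs}

Since $2\cdot\infty=\infty$, every nonzero functional is infinite at $\infty$.
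So when $\cl a=\infty$, condition \eqref{gap} says exactly that $y$ has infinite
rank, whatever $x$ and $r$ may be. Therefore
\begin{equation}\label{rinfty}
r_{A,\infty}=0\iff\infty\text{ is the only element of infinite rank}.
\end{equation}

\subsection{Elements of infinite rank}

The following lemma turns infinite rank into an inequality in $Cu(A)$. Its proof
is the classical separation argument of Goodearl and Handelman (\cite{GH}; see
also \cite{BR} and \cite[Proposition 2.1]{OPR}), combined with the regularization
of states from \cite{ERS}. We include it for completeness.

\begin{lms}\label{separation}
If $y\in Cu(A)$ has infinite rank and $x\ll\infty$, then $x\leq_s y'$ for some
$y'\ll y$.
\end{lms}

\begin{proof}
Choose $w$ with $x\ll w\ll\infty$. Since $y$ is full, the semigroup
$T=\{z\mid z\leq ly\text{ for some }l\in\N\}$ contains every $z\ll\infty$. Let
$G$ be its Grothendieck group, preordered by declaring $u-v\leq0$ when
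$u+z\leq v+z$ in $T$ for some $z\in T$. The function
\[
p(g):=\inf\{m/n\mid m,n\in\N,\ ng\leq my\text{ in }G\}
\]
is finite and subadditive on $G$, and $p(kg)=kp(g)$ for $k\in\N$. The
Hahn--Banach theorem, applied to the rational vector space $G\otimes\mathbb Q$,
gives an additive map $\mu\colon G\to\mathbb R$ with $\mu\leq p$ and
$\mu(w)=p(w)$. As $p(g)=0$ for $g\leq0$, the map $\mu$ preserves order.

Put $\lambda(z)=\sup_{z'\ll z}\mu(z')$ for $z\in Cu(A)$. This is a functional. It
is additive because $\lambda(z)=\lim\mu(z_n)$ whenever $(z_n)$ is
$\ll$-increasing with supremum $z$, and it preserves suprema because
$z'\ll\sup z_n$ implies $z'\ll z_n$ for some $n$. Now
$\lambda(y)\leq\mu(y)\leq p(y)\leq1$, which forces $\lambda=0$. Hence
$p(w)=\mu(w)\leq\lambda(\infty)=0$.

Thus $nw+z\leq my+z$ for some $m<n$, some $l$, and some $z\leq ly$. By iteration,
$jnw+z\leq jmy+z$ for all $j$. Taking $j=l+1$ and $k=jm+l$, we get
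$(k+1)w\leq jnw\leq ky$. So $(k+1)x\ll ky$, and writing $y$ as the supremum of a
$\ll$-increasing sequence gives $(k+1)x\leq ky'$ for some $y'\ll y$.
\end{proof}

\section{Hereditary subalgebras and hereditary subsemigroups}\label{applications}

\subsection{Property (S) and stability}

Here is \cite[Theorem 4.2.1]{BRTTW}.

\begin{thms}\label{main}
For a C$^*$-algebra $A$ containing a full element, the statements below satisfy
(iii)$\Rightarrow$(i)$\Leftrightarrow$(ii).
\begin{enumerate}
\item[(i)] Whenever $(x_i)$ is an increasing sequence in $Cu(A)$ with full
supremum, and $y_i\in Cu(A)$ satisfy $x_i\leq_s y_i$ for all $i$, one has
$\sum_{i=1}^\infty y_i=\infty$.
\item[(ii)] Every $\sigma$-unital full hereditary subalgebra of $A\otimes\K$ with
property (S) is stable.
\item[(iii)] $r_{A,\infty}=0$.
\end{enumerate}
If no quotient of $A\otimes\K$ contains an infinite projection, then all three
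are equivalent.
\end{thms}

Two lemmas let us read property (S) and stability from the elements
$b_{(0,\epsilon)}$. In both, $b\in(A\otimes\K)_+$ and $B=\Her(b)$.

\begin{lms}\label{tails}
$B$ is full and has property (S) if and only if $\cl{b_{(0,\epsilon)}}$ has
infinite rank for every $\epsilon>0$.
\end{lms}

\begin{proof}
Let $B$ be full with property (S). In the quotient of $B$ by the ideal generated
by $b_{(0,\epsilon)}$, the image of $b$ is strictly positive and its spectrum
misses $(0,\epsilon)$. This quotient is unital, hence zero, and so
$b_{(0,\epsilon)}$ is full. It follows that
$\cl{(b-\epsilon/2)_+}\leq N\cl{b_{(0,\epsilon)}}$ for some $N$. Since
$b\leq b_{(0,\epsilon)}+2(b-\epsilon/2)_+$, we obtain
\begin{equation}\label{multiple}
\cl b\leq(N+1)\cl{b_{(0,\epsilon)}}.
\end{equation}
By \eqref{dictionary}, $\cl b$ has infinite rank, and hence so does
$\cl{b_{(0,\epsilon)}}$.

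Conversely, if each $\cl{b_{(0,\epsilon)}}$ has infinite rank, then so does
$\cl b$. Thus $B$ is full and has no nonzero bounded 2-quasitrace. In a unital
quotient of $B$ the image of $b$ is invertible, so the full element
$b_{(0,\epsilon)}$ maps to zero for small $\epsilon$. The quotient is therefore
zero.
\end{proof}

\begin{lms}\label{stable}
If $b\precsim b_{(0,\epsilon)}$ for every $\epsilon>0$, then $B$ is stable.
\end{lms}

\begin{proof}
Let $(h_n)$ be a locally finite partition of unity on $(0,\infty)$ by continuous
functions of compact support. Then $\sum_nh_n(b)c=c$ for all $c\in B$. List
$\N\times\N$ as $(i_k,n_k)$, $k=1,2,\dots$. Starting from $\epsilon_1=1$, we
choose $0<\epsilon_{k+1}<\epsilon_k/2$ and $v_k\in B$ such that
\[
v_k^*v_k=h_{n_k}(b)\quad\text{and}\quad
v_kv_k^*\in\Her(b_{(\epsilon_{k+1},\epsilon_k)}).
\]
To do so, write $h_{n_k}(t)=g(t)^2(t-\eta)_+$ with $\eta>0$ and
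$g\in\mathrm C_0((0,\infty))_+$, apply \eqref{rordam} to
$b\precsim b_{(0,\epsilon_k)}$, and put $\epsilon_{k+1}=\delta$ and $v_k=rg(b)$.

We have $v_k^*v_l=0$ for $k\neq l$, and
$\sum_{i,n}\xi_i^*h_n(b)\xi_i=\sum_i\xi_i^*\xi_i$ for $\xi=(\xi_i)$ in the
Hilbert $B$-module $H=\ell_2(B)$. Hence the series
\[
V\xi:=\sum_kv_k\xi_{i_k}
\]
converges and defines an isometry of Hilbert modules $V\colon H\to B$. If $c$
lies in the dense subspace $\bigcup_{\epsilon>0}\overline{(b-\epsilon)_+B}$ of
$B$, then $v_k^*c=0$ for all but finitely many $k$. So
$\zeta_i=\sum_{\{k\mid i_k=i\}}v_k^*c$ defines an element $\zeta\in H$, and
$(V\xi)^*c=\sum_i\xi_i^*\zeta_i$ for all $\xi$. Since $V$ is bounded, it is
therefore adjointable, and $B\cong H\oplus F$ with $F=(1-VV^*)B$.

We finish with the Eilenberg swindle. Adding countably many copies of the last
isomorphism gives $H\cong H\oplus F^{\oplus\infty}$, and the right side absorbs
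$F$. Thus $B\cong H\oplus F\cong H$ as Hilbert modules. Taking compact operators,
we get $B\cong B\otimes\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Let $\Her(b)$ be full with property (S), and let
$\epsilon_1>0$ be arbitrary. The elements $x_i=\cl{(b-1/i)_+}\ll\infty$ increase
to the full element $\cl b$. Given $\epsilon_i>0$, the class
$\cl{b_{(0,\epsilon_i)}}=\sup_{\delta>0}\cl{b_{(\delta,\epsilon_i)}}$ has
infinite rank by Lemma \ref{tails}. So Lemma \ref{separation} provides
$\epsilon_{i+1}\in(0,\epsilon_i)$ with
$x_i\leq_s\cl{b_{(\epsilon_{i+1},\epsilon_i)}}$. These intervals are disjoint,
and (i) yields
\[
\cl{b_{(0,\epsilon_1)}}\geq
\sum_{i=1}^\infty\cl{b_{(\epsilon_{i+1},\epsilon_i)}}=\infty.
\]
By Lemma \ref{stable}, $\Her(b)$ is stable.

\vspace{2mm}\noindent
(iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(i). Let $(x_i)$ and $(y_i)$ be as in
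(i). A nonzero functional $\lambda$ cannot vanish at the full element
$\sup_ix_i$, so for some $j$ we have $\lambda(y_i)\geq\lambda(x_j)>0$ for all
$i\geq j$. Hence $\sum_{i\geq n}y_i$ has infinite rank for every $n$. Under (iii)
we are done, by \eqref{rinfty}.

Under (ii), represent the $y_i$ by mutually orthogonal elements $b_i$ with
$\|b_i\|\leq2^{-i}$, and set $b=\sum_ib_i$. For each $\epsilon>0$ we have
$b_{(0,\epsilon)}\geq\sum_{i\geq n}b_i$ once $n$ is large. By Lemma \ref{tails},
$\Her(b)$ is full and has property (S), so it is stable. It then contains any
number of orthogonal elements equivalent to $b$, whence
$\sum_iy_i=\cl b=\infty\cdot\cl b=\infty$.

\vspace{2mm}\noindent
(ii)$\Rightarrow$(iii), when no quotient has an infinite projection. Let $\cl b$
have infinite rank. Suppose that a quotient map $\pi$ of $A\otimes\K$ takes
$\Her(b)$ onto an algebra with unit $q\neq0$. For small $\epsilon$, both $\pi(b)$
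and $\pi((b-\epsilon)_+)$ are invertible in that algebra, and so have class
$\cl q$. Lemma \ref{separation} gives $\cl{(b-\epsilon)_+}\leq_s\cl b$, whence
$(k+1)\cl q\leq k\cl q$ for some $k$. The sum of $k+1$ orthogonal copies of $q$
is then an infinite projection in the stable algebra $\pi(A\otimes\K)$, a
contradiction. Together with \eqref{dictionary}, this shows that the full
subalgebra $\Her(b)$ has property (S). It is stable by (ii), so $\cl b=\infty$ as
before, and (iii) follows from \eqref{rinfty}.
\end{proof}

\begin{rems}{\rm
The statement of Lemma \ref{stable} is part of \cite[Lemma 2.3]{Bosa}; the proof
above removes its dependence on \cite{HR}. The treatment of unital quotients in
Lemma \ref{tails} is that of \cite[Lemma 2.3]{Bosa} and
\cite[Proposition 3.6]{TV}, and for simple algebras the inequality
\eqref{multiple} occurs in the proof of \cite[Corollary 2.4]{Bosa}.}
\end{rems}

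\subsection{$W(A)$ is always hereditary}

Recall that $z^*z$ and $zz^*$ are called Murray--von Neumann equivalent. We write
$1_m$ for the unit of $\M_m(A^\sim)\subseteq A^\sim\otimes\K$, so that
$\M_m(A)=1_m(A\otimes\K)1_m$.

\begin{thms}\label{hereditary}
Let $A$ be any C$^*$-algebra. If $b\in(A\otimes\K)_+$ and $b\precsim c$ for some
$c\in\M_m(A)_+$, then $b$ is Murray--von Neumann equivalent to an element of
$\M_{2m}(A)_+$. Consequently, every element of $Cu(A)$ lying below an element of
$W(A)$ belongs to $W(A)$.
\end{thms}

The proof rests on one estimate, obtained from Halmos's unitary dilation of a
contraction (\cite{Halmos}).

\begin{lms}\label{dilation}
Let $\delta>0$, and let $x,y\in1_m(A\otimes\K)$ satisfy
$\|x^*x-y^*y\|\leq\delta$. Then $\|ux-y\|\leq2\sqrt\delta$ for some unitary
$u\in\M_{2m}(A^\sim)$.
\end{lms}

\begin{proof}
Put $h=x^*x$. Both $y(h+\delta)^{-1/2}$ and $(h+\delta)^{-1/2}x^*$ are
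contractions, so their product $s=y(h+\delta)^{-1}x^*\in\M_m(A)$ is one too, and
\[
u=\begin{pmatrix}s&(1_m-ss^*)^{1/2}\\(1_m-s^*s)^{1/2}&-s^*\end{pmatrix}
\]
is unitary. The element $ux-y$ is the column with entries $sx-y$ and
$(1_m-s^*s)^{1/2}x$. The first entry is $-\delta y(h+\delta)^{-1}$, which has
norm at most $\sqrt\delta$. For the second, let $g=h(h+\delta)^{-1}$. Then
$sx=yg$ and $h(1-g)=\delta g$, so that
\[
x^*(1_m-s^*s)x=h-gy^*yg\leq h-g(h-\delta)g=\delta(g+2g^2)\leq3\delta.
\]
Hence $\|ux-y\|^2\leq4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hereditary}]
Since $b\precsim c$, there are elements $x_j=c^{1/2}v_j\in1_m(A\otimes\K)$ with
$x_j^*x_j\to b$. After passing to a subsequence, Lemma \ref{dilation} gives
unitaries $u_j\in\M_{2m}(A^\sim)$ with $\|u_jx_{j+1}-x_j\|\leq2^{-j}$. The
elements $z_j=u_1\cdots u_{j-1}x_j$ satisfy $\|z_{j+1}-z_j\|\leq2^{-j}$, so they
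converge to some $z\in1_{2m}(A\otimes\K)$. Then $z^*z=\lim_jx_j^*x_j=b$ and
$zz^*\in\M_{2m}(A)$.
\end{proof}

We recover the quantitative part of \cite[Theorem 4.4.1]{BRTTW}, with no
assumption on the projections in quotients.

\begin{cors}
Let $a\in A_+$ be strictly positive, and let $k,n\in\N$ with $r_{A,a}<k$. If
$b\in(A\otimes\K)_+$ satisfies $\lambda(\cl b)\leq n\lambda(\cl a)$ for all
functionals $\lambda$, then $b$ is Murray--von Neumann equivalent to an element
of $\M_{2(n+k)}(A)_+$.
\end{cors}

\begin{proof}
Condition \eqref{gap} holds for $x=\cl b$, $y=(n+k)\cl a$ and every $r\leq k$.
Hence $b\precsim a\otimes1_{n+k}$, and Theorem \ref{hereditary} applies.
\end{proof}

\begin{rems}{\rm
Remark 2.9 of the preprint version of \cite{ABP} announces, without proof, that
there are algebras for which $W(A)$ is not hereditary. The later papers
\cite{BRTTW} and \cite{ABPP} both report that no example is known, and Theorem
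\ref{hereditary} shows that none exists.}
\end{rems}

\end{document}
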